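\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hXi}{\widehat{\Xi}}
\newcommand{\tXi}{\widetilde{\Xi}}

\begin{document}

\title[Constant term algebras of arbitrary type]{Constant term algebras of arbitrary type: bases and relations}
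\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xin, Zhang, Zhou and Zhong found a basis of the algebra generated by the constant term operators on rational functions of type $A$. They predicted analogues for type $D$ and for $q$-Dyson denominators. We extend their theorem to arbitrary binomial denominators. For the classical types and their $q$-analogues we give a basis, prove that three quadratic rules form a complete set of relations, and show that the algebra is Koszul. For an arbitrary toric arrangement, and so for every root system, we prove the corresponding results for an algebra acting on the functions on all layers. Finally, we give a basis of the algebra generated by all constant term operators on all Elliott-rational functions.
\end{abstract}
\maketitle

\section{Introduction}

We begin with a short account of how constant term operators arise. We then describe the algebras studied here and our results on their structure.

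The subject goes back to Dyson's conjecture \cite{Dyson} that the constant term of
\[
\prod_{i\ne j}(1-x_i/x_j)^{a_i}
\]
is a multinomial coefficient. Zeilberger and Bressoud \cite{ZB} proved its $q$-analogue, and Macdonald \cite{Mac} formulated versions for all root systems. Constant terms are often computed by removing one variable at a time through partial fractions or residues. Examples are the proof of the $q$-Dyson identity by Gessel and Xin \cite{GX}, Xin's algorithms for partition analysis \cite{Xin04,Xin15}, and the work of Beck and Pixton \cite{BP} on the Birkhoff polytope (see \cite{JXZZ} for recent progress on that problem). In all of these the denominators are products of binomials.

Put $N=\{1,\dots,n\}$ and $T=(\CC^*)^n$. A \emph{wall} of $T$ is the zero set $H$ of an irreducible binomial $1-\kappa x^\alpha$, where $\kappa\in\CC^*$ and $\alpha\in\ZZ^n$ is primitive. It \emph{involves} $i$ if $\alpha_i\neq0$. In that case, let $F_H$ be the block belonging to $H$ in the partial fraction decomposition of $F\in\CC(x)$ with respect to $x_i$. Thus $F_H$, as a function of $x_i$, has poles only on $H$ and vanishes at infinity, while $F-F_H$ has no pole on $H$. Following \cite{Xin15,XZZZ}, define
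\[
\CT_{H,i}F=F_H\big|_{x_i=0}.
\]
For a set $\B$ of walls, $R(\B)$ denotes the ring of rational functions on $T$ whose poles lie in $\B$. We call $\B$ an \emph{arrangement} if each point lies on only finitely many of its members. The set $\B$ itself may be infinite, as it is for the walls $x_i=q^kx_j$ with generic $q$.

Xin, Zhang, Zhou and Zhong \cite{XZZZ} considered the walls $x_i=x_j$ and the functions of degree $0$. They established three rules for the operators $[i,j]=\CT_{\{x_i=x_j\},i}$. Their main theorem gives a basis, indexed by forests, of the algebra that these operators generate. They closed by predicting similar algebras for type $D$ and for $q$-Dyson denominators. We confirm both predictions, and we remove every restriction on the binomials.

Call an arrangement $\B$ \emph{closed} if its exponent vectors lie in $\{0,\pm1\}^n$ and $R(\B)$ is stable under all $\CT_{H,i}$. These operators then generate an algebra $\Xi(\B)$ of linear maps on $R(\B)$. The main examples come from a group $G$ of maps $u\mapsto\kappa u^{\pm1}$ and a $G$-stable set $S\subseteq\CC^*$ containing the fixed points of all nonidentity elements of $G$. Let $\B(G,S)$ consist of the walls
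\[
x_i=\phi(x_j)\quad(i\ne j,\ \phi\in G)\qquad\text{and}\qquad x_i=\kappa\quad(\kappa\in S).
\]
For instance:
\[
\begin{array}{l|l|l}
\text{type}&G&S\\ \hline
A&\{u\}&\emptyset\\
q\text{-Dyson}&\{q^ku\}&\emptyset\\
B,C,D&\{u^{\pm1}\}&\{\pm1\}\\
q\text{-analogues of }B,C,D&\{q^ku^{\pm1}\}&\{\kappa:\kappa^2\in q^{\ZZ}\}
\end{array}
\]
Types $B$, $C$ and $D$ share one algebra, because the substitution $x_i=x_j$ turns $1-x_ix_j$ into $1-x_j^2$. Example~\ref{ex-BCD} describes its restriction to each of the three types. Our results are the following.

\begin{enumerate}
\item For every closed arrangement, the products that eliminate variables in increasing order form a basis of $\Xi(\B)$. Three quadratic rules give all relations, and $\Xi(\B)$ is Koszul (Theorem~\ref{thm-closed}). Restricting to degree $0$, as in \cite{XZZZ}, adds exactly one family of relations (Theorem~\ref{thm-zero}).
\item For an arbitrary arrangement, such as that of $E_8$, eliminating a variable leads to functions on a subtorus. We let the operators act on all these functions at once. The resulting algebra $\hXi(\B)$ again has an explicit basis and a quadratic presentation, and it is Koszul (Theorem~\ref{thm-main}).
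\item The algebra generated by \emph{all} $\CT_{H,i}$, acting on \emph{all} rational functions with binomial denominators, has an explicit basis. It is not quadratic for $n\ge2$ (Theorem~\ref{thm-Elliott}).
\end{enumerate}

Several ingredients come from the theory of hyperplane arrangements. Schechtman and Varchenko \cite{SV} showed that flags, modulo one relation for each interval of length two, are dual to the Orlik--Solomon algebra. Szenes \cite{Sz} and Brion and Vergne \cite{BV} obtained bases of iterated residues from sets without broken circuits, and De Concini and Procesi \cite{DP} treated toric arrangements. Proposition~\ref{prop-basis} and the test functions in Lemma~\ref{lem-flag} adapt this work to residues with parameters. The flag relations also present the face algebra of a real arrangement, which Saliola \cite{Sal} proved to be Koszul. Our proof of the Koszul property uses the filtration method of \cite{CTV,Pio}. What has to be added here is control of the eliminated variables: the operators depend on them, and in (1) and (3) all operators act on a single ring.

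Section 2 expresses the operators as residues. Section 3 treats $\hXi(\B)$, and Section 4 deduces the results on a single ring.

\section{Notation and basic facts}

This section introduces charts and words, and shows that words ending in different charts are independent.

A \emph{coset} is a translate of a connected algebraic subgroup of $T$. The intersection of two cosets is a finite disjoint union of cosets. A \emph{wall} of a coset $X$ is a coset $H\subset X$ of codimension one. It has a reduced equation $1-\chi_H=0$, where $\chi_H$ is the restriction to $X$ of a monomial $\kappa x^\alpha$. For a set $\C$ of walls of $X$, let $R(\C)$ be the coordinate ring of $X$ with the $1-\chi_H$, $H\in\C$, inverted. Let $\C^H$ be the set of components of the intersections $H\cap H'$ with $H'\in\C\setminus H$. We omit the braces around singletons.

Put $z_j=\log x_j$. A \emph{chart} is a pair $(X,J)$, with $X$ a coset and $J\subseteq N$, such that the $z_j$ with $j\in J$ are local coordinates on $X$. Equivalently, the projection $X\to T^J=(\CC^*)^J$ is a finite unramified covering. We write $o=(T,N)$.

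In a chart, a wall $H$ of $X$ is locally an affine hyperplane. It \emph{involves} $i\in J$ if $z_i$ occurs in its equation, that is, if $(H,J\setminus i)$ is a chart. We then define the \emph{letter}
\[
[H,i]F=-\Res_H F\,dz_i ,\qquad F\in\CC(X).
\]
The residue is taken with the other $z_j$, $j\in J$, held fixed, and is regarded as a function on $H$. This letter leads from $(X,J)$ to $(H,J\setminus i)$.

A \emph{word} from the chart $(X_0,J)$ to the chart $(X_s,J\setminus\{i_1,\dots,i_s\})$ is a product $[X_s,i_s]\cdots[X_1,i_1]$ in which each letter starts where the one to its right ends. Its \emph{first} letter is $[X_1,i_1]$, and its \emph{flag} is $X_0\supset X_1\supset\dots\supset X_s$.

\begin{lem}\label{lem-basic}
Let $[H,i]$ be a letter starting at $(X,J)$, and let $\C$ be a set of walls of $X$.
\begin{enumerate}
\item Let $\chi$ be a nonconstant monomial on $X$ that equals $1$ on $H$, and put $a=\partial\log\chi/\partial z_i$. If $g$ has no pole on $H$, then $[H,i]\big(g/(1-\chi)\big)=a^{-1}g|_H$.
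\item The space $[H,i]R(\C)$ is $R(\C^H)$ if $H\in\C$, and is $0$ otherwise.
\item Let $w$ be a word from $(X,J)$ to $(Y,J')$ and let $F\in\CC(X)$. Then $w(x^\beta F)=p(\beta)\,x^\beta|_Y$ for all $\beta\in\ZZ^n$, where $p$ is a polynomial with coefficients in $\CC(Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $H$ is locally $z_i=\ell$, then $\chi=e^{a(z_i-\ell)}$. Taylor expansion of $g$ gives
\begin{equation}\label{e-taylor}
[H,i]\frac{g}{(1-\chi)^r}=\sum_{k<r}b_k\,(\partial_i^kg)\big|_H ,\qquad \partial_i=\frac{\partial}{\partial z_i},
\end{equation}
with constants $b_k$ depending only on $a$ and $r$. For $r=1$ we have $b_0=1/a$, which is (1).

The derivation $\partial_i$ preserves $R(\C\setminus H)$. On $H$, each $1-\chi_{H'}$ with $H'\ne H$ is a unit times the product of the $1-\chi_Z$ over the components $Z$ of $H\cap H'$. Hence restriction maps $R(\C\setminus H)$ onto $R(\C^H)$. Together with \eqref{e-taylor} and (1), this proves (2).

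Finally, $\partial_i(x^\beta g)=x^\beta(\partial_i+b)g$ with $b$ linear in $\beta$. So (3) follows from \eqref{e-taylor} by induction on the length of $w$.
\end{proof}

For a chart $d=(Y,J)$, let $\Tr_d:\CC(Y)\to\CC(x_j:j\in J)\subseteq\CC(x)$ be summation over the fibres of $Y\to T^J$. The next lemma relates letters to constant terms.

\begin{lem}\label{lem-trace}
Let $H$ be a wall of $T$ involving $i$, and let $d=(Y,J)$ be a chart. If $H$ involves an index outside $J$, then $\CT_{H,i}\Tr_d=0$. Otherwise
\[
\CT_{H,i}\Tr_d=\sum_Z\Tr_{(Z,J\setminus i)}[Z,i],
\]
where $Z$ ranges over the components of $Y\cap H$.
\end{lem}
\begin{proof}
In the first case a trace has no pole on $H$. For the second, let $f\in\CC(x)$. The form $f_H\,dx_i/x_i$ is regular at infinity and has residue $\CT_{H,i}f$ at $0$. So $-\CT_{H,i}f$ is the sum of the residues of $f\,dz_i$ at the roots in $x_i$ of the equation of $H$. Now $f=\Tr_dF$ is locally the sum of $F$ over the sheets of $Y\to T^J$, and the $z_j$, $j\in J$, are coordinates on each sheet. Hence we obtain one residue of $F\,dz_i$ for each point of $Y\cap H$ over a given generic point of $T^{J\setminus i}$.
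\end{proof}

\begin{lem}\label{lem-indep}
Let $\C$ be a set of walls of $T$. For finitely many charts $d$, let $\omega_d$ be a linear combination of words from $o$ to $d$. If $\sum_d\Tr_d\omega_d$ kills $R(\C)$, then every $\omega_d$ kills $R(\C)$.
\end{lem}
\begin{proof}
Let $\Omega$ be an algebraic closure of $\CC(x)$. For $d=(Y,J)$, the map $\Tr_d$ is the sum of the $\CC$-embeddings $\iota:\CC(Y)\to\Omega$ that fix every $x_j$ with $j\in J$. Fix $F\in R(\C)$. By Lemma~\ref{lem-basic}(3),
\[
\sum_{d,\iota}p_{d,\iota}(\beta)\,\iota(x^\beta|_Y)=0\qquad(\beta\in\ZZ^n),
\]
where the $p_{d,\iota}$ are polynomials over $\Omega$ with $p_{d,\iota}(0)=\iota(\omega_dF)$.

The character $\beta\mapsto\iota(x^\beta|_Y)$ extends to a homomorphism on $\CC[x^{\pm1}]$ whose kernel is the ideal of $Y$. So it determines $Y$ and $\iota$. It also determines $J$, since no more than $\dim Y$ of the variables can be fixed by $\iota$. Polynomial multiples of distinct characters lie in distinct generalized eigenspaces of the shift operators. Hence every $p_{d,\iota}$ vanishes, and $\omega_dF=0$.
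\end{proof}

\section{The structure of $\hXi(\B)$}

Throughout this section, $\B$ is an arbitrary arrangement in $T$. We determine the relations, a basis and the homological behaviour of its algebra.

The \emph{layers} of $\B$ are $T$ and the components of the intersections of members of $\B$. For a layer $X$, let $\B^X$ be the set of layers that are walls of $X$. The members of $\B$ through a point form a finite central hyperplane arrangement in the coordinates $z$. Therefore $(\B^X)^H=\B^H$ for $H\in\B^X$. In this section charts, letters and words use only layers of $\B$.

Let $\hXi=\hXi(\B)$ be the algebra of operators on
\[
\bigoplus_{\text{charts }(X,J)}R(\B^X)
\]
generated by the projections onto the summands and by the letters. A letter acts as zero outside its starting chart. The algebra $\hXi$ is graded by word length, and it is the direct sum of the spaces $\hXi(c,d)$ spanned by the words from $c$ to $d$. It has a unit if $\B$ is finite.

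\subsection{The rules in $\hXi$}

Two rules govern the words of length two.

\begin{prop}\label{prop-rules}
Let $(X,J)$ and $(Z,J\setminus\{i,j\})$ be charts, with $Z\subset X$ and distinct $i,j\in J$. Let $H$ denote a member of $\B^X$ containing $Z$.

\emph{(Exchange Rule)} If $H$ involves both $i$ and $j$, then
\begin{equation}\label{e-E}
[Z,j][H,i]=-[Z,i][H,j].
\end{equation}

\emph{(Residue Rule)} At most one such wall $H_0$ does not involve $i$, and
\begin{equation}\label{e-R}
\sum_{H\text{ involves }i}[Z,j][H,i]=[Z,i][H_0,j].
\end{equation}
The right-hand side is $0$ if there is no $H_0$.
\end{prop}
\begin{proof}
Let $F\in R(\B^X)$. Work near a point of $Z$ that lies on no pole of $F$ other than those containing $Z$. Let $z'$ denote the coordinates other than $z_i,z_j$. Then $Z$ is given by $u=v=0$, where $u=z_i-\ell_1(z')$ and $v=z_j-\ell_2(z')$ with affine $\ell_1,\ell_2$. Each $H$ has the form $u/v=a$ with $a\in\CC\cup\{\infty\}$. It involves $i$ if $a\neq\infty$, and it involves $j$ if $a\ne0$.

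Hold $z'$ fixed. Then $F$ is a convergent power series in $u,v$ divided by a product of linear forms defining some of the $H$. Write $F=\sum_kF_k(u,v)$ with $F_k$ homogeneous of degree $k$. For $a\ne\infty$, the substitution $u=\xi v$ gives
\[
\Res_{u=av}F\,du=\sum_kv^{k+1}\Res_{\xi=a}F_k(\xi,1)\,d\xi .
\]
Therefore $[Z,j][H,i]F$ is the residue at $\xi=a$ of $\eta=F_{-2}(\xi,1)\,d\xi$.

By symmetry, for $a\neq0$ the value $[Z,i][H,j]F$ is the residue of $F_{-2}(1,\zeta)\,d\zeta$ at $\zeta=1/a$. Under $\zeta=1/\xi$ this form equals $-\eta$. This proves \eqref{e-E}. All poles of $\eta$ on the projective line correspond to walls $H$, so \eqref{e-R} is the residue theorem for $\eta$.
\end{proof}

In type $A$, the layer $\{x_i=x_j,\ x_k=x_l\}$ gives the Commutativity Rule of \cite{XZZZ}. The layer $\{x_i=x_j=x_k\}$ gives the Exchange Rule and the V-Formula of that paper. Equation \eqref{e-R} is a simple case of Parshin's reciprocity law for two-dimensional residues.

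\subsection{The spanning elements and the relations of $\hXi$}

We now show that there are no further relations. Let $\tXi$ be the algebra of formal linear combinations of words, with one empty word for each chart, modulo \eqref{e-E} and \eqref{e-R}. The product of two words is their concatenation if the charts match and is $0$ otherwise. By Proposition~\ref{prop-rules}, $\tXi$ maps onto $\hXi$.

Fix charts $c=(X,J)$ and $d=(Y,J')$ with $Y\subseteq X$ and $J'\subseteq J$, and put $I=I(d)=J\setminus J'$. Every wall of $X$ containing $Y$ involves some index in $I$, because the $z_j$, $j\in J'$, satisfy no relation on $Y$.

\begin{lem}\label{lem-straight}
For each $m\in I$, the space $\tXi(c,d)$ is spanned by the words whose first letter has the form $[H,m]$.
\end{lem}
\begin{proof}
Suppose a word contains the segment $[Z,m][H,j]$. Apply \eqref{e-E} if $H$ involves $m$, and apply \eqref{e-R} with $i=m$ otherwise. In every resulting word, $m$ is eliminated one step earlier.
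\end{proof}

For $\C\subseteq\B^X$, let $A_d(\C)$ be the set of elements of $\tXi(c,d)$ that kill $R(\C)$. If $I=\emptyset$, then $A_d(\C)=0$. The next result is the central step of the paper.

\begin{prop}\label{prop-key}
Let $m\in I$. Then $A_d(\C)$ is spanned by the words whose first letter $[H,j]$ satisfies the following two conditions: $H\notin\C$, and $j=m$ if $H$ involves $m$.
\end{prop}
\begin{proof}
Let $V_0$ be the span of these words. Clearly $V_0\subseteq A_d(\C)$. We prove the converse by induction on $|I|$.

Let $H_1,\dots,H_r$ be the members of $\C$ that contain $Y$ and involve $m$. Let $V_k$ be spanned by $V_{k-1}$ and the words with first letter $[H_k,m]$. Lemma~\ref{lem-straight} gives $V_r=\tXi(c,d)$. So it suffices to show that any $\omega\in A_d(\C)\cap V_k$ with $k\ge1$ lies in $V_{k-1}$.

Write $\omega=\omega'+\theta\,[H_k,m]$ with $\omega'\in V_{k-1}$, and put $\D=\C\setminus\{H_1,\dots,H_{k-1}\}$. Both $\omega$ and $\omega'$ kill $R(\D)$. By Lemma~\ref{lem-basic}(2), $\theta$ kills $R(\D^{H_k})$. If $|I|=1$, then $\theta=0$ and we are done.

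Otherwise, by induction, $\theta$ is a combination of words $w[Z,j]$ with $Z\notin\D^{H_k}$. For such a $Z$, the only member of $\D$ containing $Z$ is $H_k$. By \eqref{e-R} with $i=m$,
\[
w[Z,j][H_k,m]=w[Z,m][H_0,j]-\sum_{H\ne H_k}w[Z,j][H,m],
\]
and no wall $H_0$ or $H$ on the right belongs to $\D$. The wall $H_0$, if present, does not involve $m$, so it lies outside $\C$. Each $H$ either lies outside $\C$ or is one of $H_1,\dots,H_{k-1}$. Thus the right-hand side lies in $V_{k-1}$.
\end{proof}

Taking $\C=\B^X$ gives $A_d(\C)=0$, and hence the following.

\begin{cor}\label{cor-pres}
The map $\tXi\to\hXi$ is an isomorphism.
\end{cor}

Put $W_d(\C)=\hXi(c,d)/A_d(\C)$. This is the space of restrictions to $R(\C)$ of the operators in $\hXi(c,d)$.

\begin{cor}\label{cor-del}
The space $A_d(\C)$ depends only on the members of $\C$ that contain $Y$. If $H\in\C$ contains $Y$ and involves $m\in I$, then right multiplication by $[H,m]$ induces an isomorphism
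\[
W_d(\C^H)\cong A_d(\C\setminus H)/A_d(\C).
\]
Here the words on the left start at $(H,J\setminus m)$.
\end{cor}
\begin{proof}
The first claim and the surjectivity are read off from Proposition~\ref{prop-key}. By Lemma~\ref{lem-basic}(2), $\theta[H,m]$ kills $R(\C)$ if and only if $\theta$ kills $R(\C^H)$. So the map is well defined and injective.
\end{proof}

\subsection{The basis of $\hXi$}

Fix a total order on $\B$. The \emph{label} of $H\in\B^X$ is the least member of $\B$ that contains $H$ but not $X$. A word $[X_s,i_s]\cdots[X_1,i_1]$ from $c$ to $d$ is \emph{standard} if it satisfies two conditions:
\begin{itemize}
\item the labels $\lambda_t$ of $X_t$ in $X_{t-1}$ satisfy $\lambda_1>\dots>\lambda_s$;
\item each $i_t$ is the least index in $I\setminus\{i_1,\dots,i_{t-1}\}$ that $X_t$ involves.
\end{itemize}
Every flag from $X$ to $Y$ with decreasing labels carries exactly one standard word from $c$ to $d$. The layers between $X$ and $Y$ form a geometric lattice. In such a lattice the number of maximal chains with decreasing labels is $|\mu(X,Y)|$, where $\mu$ is the M\"obius function \cite{Bj}.

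\begin{prop}\label{prop-basis}
The standard words from $c$ to $d$ form a basis of $\hXi(c,d)$.
\end{prop}
\begin{proof}
Let $\mathcal I$ be an initial segment of $\B$, and let $\C$ consist of the members of $\B^X$ with label in $\mathcal I$. We show by induction on $|I|$ that the standard words with all labels in $\mathcal I$ form a basis of $W_d(\C)$. The case $\mathcal I=\B$ is the proposition, and the case $I=\emptyset$ is clear.

Let $H_1,\dots,H_r$ be the members of $\C$ containing $Y$. A member of $\B$ not containing $X$ meets $X$ in disjoint walls. So the $H_k$ have distinct labels, say $\nu_1<\dots<\nu_r$. Put $\C_k=\{H_1,\dots,H_k\}$. Then $W_d(\C_0)=0$ and $W_d(\C_r)=W_d(\C)$. By Corollary~\ref{cor-del}, the kernel of the surjection $W_d(\C_k)\to W_d(\C_{k-1})$ is the isomorphic image of $W_d(\C_k^{H_k})$ under right multiplication by $[H_k,m]$. Here we take for $m$ the least index in $I$ that $H_k$ involves.

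We claim that a wall $Z\in\B^{H_k}$ containing $Y$ lies in $\C_k^{H_k}$ exactly when its label is less than $\nu_k$. If $Z\subset H_l$ with $l<k$, then $\nu_l$ contains $Z$ but not $H_k$. Conversely, suppose that $B<\nu_k$ contains $Z$ but not $H_k$. Then the component of $B\cap X$ through $Z$ has label at most $B$, so it is some $H_l$ with $l<k$.

By induction, the standard words with first wall $H_k$ therefore form a basis of the above kernel. Letting $k$ run from $1$ to $r$ completes the proof.
\end{proof}

\subsection{The Koszul property}

Let $\Lambda$ be a nonnegatively graded algebra whose degree $0$ part $\Lambda_0$ is a direct sum of copies of $\CC$. A graded left module is \emph{linear} if it has a projective resolution whose $p$-th term is generated in degree $p$. The algebra is \emph{Koszul} if its simple modules, placed in degree $0$, are linear. We write $M(-1)$ for $M$ with all degrees raised by one. We use the following form of the criterion in \cite{CTV,Pio}.

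\begin{lem}\label{lem-filt}
Let $\mathfrak M$ be a class of graded $\Lambda$-modules. Suppose that each member has the form $P/Q$, where $P$ is projective and generated in degree $0$, and $Q$ has a well-ordered filtration with successive quotients of the form $M'(-1)$, $M'\in\mathfrak M$. Then every member of $\mathfrak M$ is linear.
\end{lem}
\begin{proof}
It suffices to show that $\Tor_p(\Lambda_0,M)$ lies in degree $p$ for all $M\in\mathfrak M$. This is clear for $p=0$. For $p\geq1$, the space $\Tor_p(\Lambda_0,P/Q)$ embeds in $\Tor_{p-1}(\Lambda_0,Q)$. The latter lies in degree $p$ by induction on $p$, the long exact sequence, and the fact that $\Tor$ commutes with unions of chains.
\end{proof}

For $c=(X,J)$, let $P_c=\bigoplus_d\hXi(c,d)$. This is a projective left $\hXi$-module. For $\C\subseteq\B^X$ and $K\subseteq J$, it has the quotient module
\[
M_c(\C,K)=\bigoplus_{d:\ I(d)\subseteq K}W_d(\C).
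\]
Note that $M_c(\B^X,J)=P_c$, and that $M_c(\C,\emptyset)$ is the simple module at $c$.

\begin{prop}\label{prop-filt}
The kernel of $P_c\to M_c(\C,K)$ has a well-ordered filtration whose successive quotients have the form $M_{(H,J\setminus m)}(\C',K')(-1)$.
\end{prop}
\begin{proof}
Let $\D\subseteq\B^X$ and $m\in K'\subseteq J$, and let $H\in\D$ involve $m$. Corollary~\ref{cor-del} gives an isomorphism of modules
\begin{equation}\label{e-piece}
\bigoplus_{d:\ m\in I(d)\subseteq K'}A_d(\D\setminus H)/A_d(\D)\ \cong\ M_{(H,J\setminus m)}(\D^H,K'\setminus m)(-1).
\end{equation}
We shall delete walls one at a time along a well-ordering. At limit stages $A_d$ is the union of its predecessors, since only finitely many walls contain a given layer.

First pass from $P_c$ to $M_c(\C,J)$ by deleting the walls outside $\C$. Deleting $H$ from $\D$ gives the kernel $\bigoplus_dA_d(\D\setminus H)/A_d(\D)$. Let $m_1,\dots,m_r$ be the indices that $H$ involves. In each nonzero summand, $I(d)$ contains one of them. The summands for which $I(d)$ meets $\{m_1,\dots,m_t\}$ form a submodule. The $t$-th quotient of this chain is \eqref{e-piece} with $m=m_t$ and $K'=J\setminus\{m_1,\dots,m_{t-1}\}$.

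Next remove the indices in $J\setminus K$ one at a time. The kernel of $M_c(\C,K')\to M_c(\C,K'\setminus m)$ is the sum of the $W_d(\C)$ with $m\in I(d)\subseteq K'$. Starting from $\D=\C$, delete the walls involving $m$. The submodules $\bigoplus_{m\in I(d)\subseteq K'}A_d(\D)/A_d(\C)$ form a chain with quotients \eqref{e-piece}. This chain exhausts the kernel. Indeed, by Lemma~\ref{lem-straight}, every word eliminating $m$ kills $R(\D)$ once no member of $\D$ involves $m$.
\end{proof}

We can now state the structure theorem for arbitrary arrangements.

\begin{thm}\label{thm-main}
Let $\B$ be any arrangement in $T$.
\begin{enumerate}
\item The standard words form a basis of $\hXi(\B)$. For charts $(X,J)$ and $(Y,J')$ with $Y\subseteq X$ and $J'\subseteq J$, exactly $|\mu(X,Y)|$ of them lead from the first to the second.
\item The Exchange Rule and the Residue Rule generate all relations among the words.
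\item The algebra $\hXi(\B)$ is Koszul, and every module $M_c(\C,K)$ is linear.
\item The traces of the standard words starting at $o$ are linearly independent maps $R(\B)\to\CC(x)$. Their span contains the restriction of every product of operators $\CT_{H,i}$.
\end{enumerate}
\end{thm}
\begin{proof}
Parts (1) and (2) are Proposition~\ref{prop-basis} and Corollary~\ref{cor-pres}. Part (3) follows from Lemma~\ref{lem-filt} and Proposition~\ref{prop-filt}. The independence in (4) follows from (1) and Lemma~\ref{lem-indep}. By Lemma~\ref{lem-trace}, a product of operators $\CT_{H,i}$ is a sum of traces of words. By Lemma~\ref{lem-basic}(2), those words whose flag contains a coset that is not a layer of $\B$ kill $R(\B)$.
\end{proof}

\begin{exa}\label{ex-BCD}
Take the walls $x_i=x_j^{\pm1}$ together with the walls $x_i=\pm1$ (type $C$), together with the walls $x_i=1$ (type $B$), or alone (type $D$). Put $\varepsilon=0,1,2$ in these three cases. The words of length $s$ starting at $o$ span a space of dimension
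\[
\frac{n!}{(n-s)!}\,[t^s]\,\frac{(1-t)^{\varepsilon}}{(1-2t)^{n-s+1}} .
\]
To see this, note that a chart $(Y,J)$ distributes the $s$ eliminated variables among $n-s$ blocks $x_i=x_j^{\pm1}$ ($j\in J$) and the two blocks $x_i=1$ and $x_i=-1$. The number $|\mu(T,Y)|$ is multiplicative over the blocks, and for each block it is the product of the exponents of its root system \cite{OT}. A block of the first kind with $k$ eliminated variables contributes $2^kk!$, counting the choices of signs. A constant block of size $k\geq1$ contributes $(2k-1)!!$ if the walls with that constant are present, and $(k-1)(2k-3)!!$ otherwise. The exponential generating functions are $(1-2t)^{-1}$, $(1-2t)^{-1/2}$ and $(1-t)(1-2t)^{-1/2}$, and the formula follows.
\end{exa}

\section{The algebras acting on a single ring}

We now return to the operators $\CT_{H,i}$. A product
\begin{equation}\label{e-prod}
\CT_{H_s,i_s}\cdots\CT_{H_1,i_1}
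\end{equation}
is \emph{proper} if no $H_t$ involves any of $i_1,\dots,i_{t-1}$. It is \emph{ordered} if moreover $i_1<\dots<i_s$. Improper products are zero as operators, since an eliminated variable cannot occur in a pole.

\subsection{Closed arrangements}

Let $\B$ be an arrangement with exponent vectors in $\{0,\pm1\}^n$. A wall $H\in\B$ involving $i$ projects isomorphically onto $T^{N\setminus i}$. Let $\B_J$ be the set of members of $\B$ involving only indices in $J$. We regard these as walls of $T$ or of $T^J$, as convenient. By Lemmas~\ref{lem-basic}(2) and~\ref{lem-trace}, $\B$ is closed exactly when $\B^H=\B_{N\setminus i}$ for all such $H$ and $i$.

The arrangements $\B(G,S)$ pass this test. Intersecting $x_i=\phi(x_j)$ with $x_i=\psi(x_k)$ gives $x_j=\phi^{-1}\psi(x_k)$. For $k=j$ this says that $x_j$ is a fixed point, and so lies in $S$. Intersections with the walls $x_i=\kappa$ are covered by the $G$-stability of $S$.

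Let $\B$ be closed. By induction, every chart $(X,J)$ has $X\cong T^J$ and $\B^X=\B_J$. Its letters become the operators $\CT_{H,i}$ with $H\in\B_J$. So the words starting at $o$ are exactly the proper products. In particular, \eqref{e-E} and \eqref{e-R} at the chart $o$ are quadratic relations in $\Xi(\B)$.

\begin{thm}\label{thm-closed}
Let $\B$ be a closed arrangement.
\begin{enumerate}
\item The ordered products with walls in $\B$ form a basis of $\Xi(\B)$. For $\B=\B(G,S)$ with $G$ and $S$ finite, the part of degree $s$ has dimension
\[
\binom ns\prod_{t=1}^s\big((n-t)|G|+|S|\big).
\]
\item The algebra $\Xi(\B)$ is presented by the generators $\CT_{H,i}$ with $H\in\B$, the rules \eqref{e-E} and \eqref{e-R} at $o$, and the \emph{Vanishing Rule}
\[
\CT_{H',j}\CT_{H,i}=0\quad\text{if $H'$ involves $i$.}
\]
\item The algebra $\Xi(\B)$ is Koszul. For every $\C\subseteq\B$, the module formed by the restrictions of its elements to $R(\C)$ is linear.
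\end{enumerate}
\end{thm}
\begin{proof}
We start with (2). Let $\Xi'$ be the algebra with this presentation. A rule at a chart $(X,J)$ is the same as a rule at $o$ among walls in $\B_J$. So there are linear maps
\[
P_o\longrightarrow\Xi'\longrightarrow\Xi(\B).
\]
The composite is injective by Lemma~\ref{lem-indep}, and the second map is onto. It remains to show that the first map is onto, for which it suffices that improper products vanish in $\Xi'$.

A shortest improper segment of a product has the form $w\CT_{H,i}$, where $w$ is proper and has a wall involving $i$. Factors whose walls do not involve $i$ preserve $R(\B_{N\setminus i})$, and the other factors kill it. Hence $w$ kills $R(\B_{N\setminus i})$. By Proposition~\ref{prop-key}, the rules turn $w$ into a combination of words whose first wall involves $i$. The Vanishing Rule now gives $w\CT_{H,i}=0$ in $\Xi'$. This proves (2) and identifies $\Xi(\B)$ with $P_o$.

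For (1), repeated use of Lemma~\ref{lem-straight} shows that the ordered products span. By Lemma~\ref{lem-indep}, it suffices to prove independence for a fixed nonempty set of eliminated indices, say with least element $i$. Suppose $\sum_H\theta_H\CT_{H,i}=0$, where each $\theta_H$ is a combination of ordered products for $\B_{N\setminus i}$. Apply this to $g/(1-\chi_H)$, where $g\in R(\B_{N\setminus i})$ is free of $x_i$. We get $\theta_Hg=0$, and induction on $n$ finishes the argument. In $\B(G,S)$ there are $(n-t)|G|+|S|$ choices for $H_t$, which gives the dimension.

For (3), regard the modules $M_c(\C,K)$ as $\Xi(\B)$-modules. On a summand with end chart $(Y,J')$, the generator $\CT_{H,i}$ acts as $[H,i]$ if $H\in\B_{J'}$, and as zero otherwise. This respects the relations in (2), and it makes $P_o$ the free module of rank one. For $\C'\subseteq\B^H=\B_{N\setminus m}$ and $K'\subseteq N\setminus m$, we have
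\[
M_{(H,N\setminus m)}(\C',K')\cong M_o(\C',K').
\]
Indeed, both modules are cyclic, and a product with a wall involving $m$ kills both generators. The remaining products satisfy the same relations in both, because the ring $R(\C')$ on $T$ is obtained from the one on $T^{N\setminus m}$ by adjoining $x_m^{\pm1}$. By Proposition~\ref{prop-filt}, Lemma~\ref{lem-filt} applies to the class of all $M_o(\C,K)$. Taking $K=\emptyset$ and $K=N$ gives the two claims.
\end{proof}

Thus the algebra for types $B$, $C$ and $D$ has dimension $2^ss!\binom ns^2$ in degree $s$.

\subsection{Functions of degree zero}

Let $n\ge2$, let $\Gamma$ be a subgroup of $\CC^*$, and let $\B$ consist of the walls $x_i=\gamma x_j$ with $\gamma\in\Gamma$. Let $\Xi_0(\B)$ be the restriction of $\Xi(\B)$ to the homogeneous functions of degree $0$. For $\Gamma=\{1\}$ this is the algebra of \cite{XZZZ}, and for $\Gamma=q^{\ZZ}$ it is the $q$-analogue.

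\begin{thm}\label{thm-zero}
The algebra $\Xi_0(\B)$ is the quotient of $\Xi(\B)$ by the relations
\begin{equation}\label{e-flip}
(\CT_{H,i}+\CT_{H,j})\,w=0,
\end{equation}
where $H=\{x_i=\gamma x_j\}$ and $w$ is a product of length $n-2$ eliminating the indices other than $i,j$. The ordered products, except those of length $n-1$ with $i_{n-1}=n$, form a basis. For $n\geq4$ the algebra $\Xi_0(\B)$ is not quadratic, and hence not Koszul.
\end{thm}
\begin{proof}
If $F$ has degree $0$, then $wF$ is a function of $z_i-z_j$. This gives \eqref{e-flip}; for $\Gamma=\{1\}$ it is \cite[Lemma 3.1]{XZZZ}. By \eqref{e-flip}, an excluded product equals, up to sign, a product eliminating $1,\dots,n-1$. By Lemma~\ref{lem-straight}, the latter is a combination of ordered products eliminating $1,\dots,n-1$. So the listed products span the quotient.

It remains to prove that they are independent on functions of degree $0$. Each ends at a chart $d=(Y,J)$ with $|J|\ge2$ or $J=\{n\}$. On $Y$ we have $x_k=\gamma_kx_{e(k)}$ with $e(k)\in J$. The resulting expressions for the ratios $x_k/x_l$ determine $d$. Indeed, if all ratios are constant, then $J=\{n\}$. Otherwise each $k$ occurs in a nonconstant ratio, which reveals $e(k)$. In both cases $\gamma_k$ is the ratio $x_k/x_{e(k)}$.

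So the characters in the proof of Lemma~\ref{lem-indep} stay distinct on the lattice $\sum_k\beta_k=0$. That proof shows that if a combination $\sum_d\omega_d$ of listed products kills the functions of degree $0$, then so does each $\omega_d$. But $\omega_d$ commutes with multiplication by $x_j$ for $j\in J$, and $R(\B)$ is spanned by homogeneous functions. Hence $\omega_d=0$ in $\Xi(\B)$, and Theorem~\ref{thm-closed}(1) gives the independence.

Finally, $\Xi(\B)$ is quadratic, and the kernel of $\Xi(\B)\to\Xi_0(\B)$ is nonzero and lies in degree $n-1$. This proves the last claim.
\end{proof}

\subsection{All binomials}

Let $\E$ be the ring of Elliott-rational functions, that is, $R(\C)$ for the set $\C$ of all walls of $T$. It is stable under every $\CT_{H,i}$ by Lemmas~\ref{lem-basic} and~\ref{lem-trace}. Let $\Xi(\E)$ be the algebra that these operators generate. The set of all walls is not an arrangement for $n\geq2$, and here the answer takes a different form.

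A \emph{direction} $\tau$ consists of two pieces of data:
\begin{itemize}
\item a chain $0=L_0\subset L_1\subset\dots\subset L_s=L$ of saturated sublattices of $\ZZ^n$, with $L_t$ of rank $t$;
\item an $s$-subset $I\subseteq N$ such that the projection $L\to\ZZ^I$ is injective.
\end{itemize}
Each $y\in\Hom(L,\CC^*)$ defines a flag of cosets
\[
X_t(y)=\{x\in T: x^\alpha=y(\alpha)\text{ for all }\alpha\in L_t\},
\]
and $d=(X_s(y),N\setminus I)$ is a chart. An ordering $\sigma=(i_1,\dots,i_s)$ of $I$ is \emph{admissible} if every projection $L_t\to\ZZ^{\{i_1,\dots,i_t\}}$ is injective. Such orderings exist by Laplace expansion. They are exactly the orderings for which
\[
w_\sigma(y)=[X_s(y),i_s]\cdots[X_1(y),i_1]
\]
is a word from $o$ to $d$. Let $\sgn\sigma$ be the sign of $\sigma$ relative to the increasing order.

\begin{lem}\label{lem-flag}
The operator $\langle\tau,y\rangle=\sgn(\sigma)\Tr_dw_\sigma(y)$ on $\E$ does not depend on the admissible ordering $\sigma$. The operators $\langle\tau,y\rangle$, for all $\tau$ and $y$, are linearly independent.
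\end{lem}
\begin{proof}
Put $Y=X_s(y)$. Take $s$ walls of $T$ containing $Y$, with linearly independent exponent vectors, and let $f$ be the product of their functions $1/(1-\chi_B)$. Apply Lemma~\ref{lem-basic}(1) repeatedly. At step $t$, at most one of the unused exponent vectors lies in $L_t$, and the result is $0$ if none does. Hence $w_\sigma(y)f=0$ unless the vectors can be numbered $\beta_1,\dots,\beta_s$ with $\beta_t\in L_t$. In that case the successive constants $a$ are the pivots of Gaussian elimination, so
\begin{equation}\label{e-det}
w_\sigma(y)f=1\big/\det\big((\beta_t)_{i_k}\big)_{t,k=1}^s .
\end{equation}
Thus $\omega=\sgn(\sigma)w_\sigma(y)-\sgn(\sigma')w_{\sigma'}(y)$ kills every such $f$.

Given $F\in\E$, choose a finite arrangement $\B$ that contains the poles of $F$ and has all $X_t(y)$ among its layers. Number its members in increasing order. For a standard word $v$ from $o$ to $d$, let $f_v$ be the function $f$ formed from the labels of $v$. Then $vf_v\neq0$. If $v'$ is standard and $v'f_v\ne0$, then the labels of $v'$ are termwise at most some rearrangement of the labels of $v$. So either $v'=v$, or $v'$ has a smaller sum of labels. The matrix $(v'f_v)$ is therefore triangular and invertible. By Proposition~\ref{prop-basis}, $\omega=0$ in $\hXi(\B)$, and so $\omega F=0$.

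For the independence, Lemma~\ref{lem-indep} lets us consider finitely many distinct chains with the same end chart $d$. Single out one chain $(L_t)$. Choose a primitive $\beta_t\in L_t$ outside every lattice, in any of these chains, that does not contain $L_t$. This is possible because finitely many sublattices of smaller rank cannot cover $L_t$. Form $f$ from the walls through $Y$ with exponent vectors $\beta_t$. By \eqref{e-det}, the word of the chosen chain does not kill $f$.

Suppose that the word of a chain $(L'_t)$ in our list does not kill $f$. Then $L'_t$ contains $t$ of the vectors, hence some $\beta_k$ with $k\geq t$. So $L'_t\supseteq L_k\supseteq L_t$, and the two chains coincide.
\end{proof}

For an admissible $\sigma$, let $\alpha_t$ generate the rank one group
\[
\{\alpha\in L_t:\text{ the coordinates }i_1,\dots,i_{t-1}\text{ of }\alpha\text{ vanish}\}.
\]
The lattice $L_\sigma$ spanned by $\alpha_1,\dots,\alpha_s$ has finite index in $L$. Put $L_\tau=\bigcap_\sigma L_\sigma$. Let $D_\tau$ be a set of representatives for the cosets of $L_\tau$ contained in $\bigcup_\sigma L_\sigma$. Here $\sigma$ runs over the admissible orderings.

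\begin{thm}\label{thm-Elliott}
The finite sums
\[
\sum_{y\in\Hom(L,\CC^*),\ y|_{L_\tau}=\rho}y(\beta)\,\langle\tau,y\rangle ,
\]
where $\tau$ is a direction, $\rho\in\Hom(L_\tau,\CC^*)$ and $\beta\in D_\tau$, form a basis of $\Xi(\E)$. For $n\ge2$, the relations of $\Xi(\E)$ are not generated in degree two.
\end{thm}
\begin{proof}
Consider a proper product \eqref{e-prod}. Let $L_t$ be the saturation of the span of the exponent vectors of $H_1,\dots,H_t$. These lattices and $I=\{i_1,\dots,i_s\}$ form a direction $\tau$, and $\sigma=(i_1,\dots,i_s)$ is admissible. Moreover $H_t=\{x^{\alpha_t}=\rho'(\alpha_t)\}$ for a unique $\rho'\in\Hom(L_\sigma,\CC^*)$. Every triple $(\tau,\sigma,\rho')$ arises from exactly one proper product.

The components of $H_1\cap\dots\cap H_s$ are the $X_s(y)$ with $y$ extending $\rho'$. So Lemma~\ref{lem-trace} shows that the product equals
\begin{equation}\label{e-expand}
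\sgn(\sigma)\sum_{y|_{L_\sigma}=\rho'}\langle\tau,y\rangle .
\end{equation}
By Lemma~\ref{lem-flag}, we may treat each $\tau$ and each $\rho=\rho'|_{L_\tau}$ separately. We identify an operator with its coefficient function on the finite set of extensions $y$ of $\rho$. The sums \eqref{e-expand} for a fixed $\sigma$ then span the functions that depend only on $y|_{L_\sigma}$.

The extensions of $\rho$ are permuted simply transitively by the character group of $L/L_\tau$. Hence the functions $y\mapsto y(\beta)$, with one $\beta$ from each coset of $L_\tau$ in $L$, form a basis of all functions on this set. Those with $\beta\in L_\sigma$ span the functions depending only on $y|_{L_\sigma}$. Summing over $\sigma$ proves the first claim.

For the second, let $a=\CT_{\{x_1=1\},1}$ and $b=\CT_{\{x_2=1\},2}$. The direction of $ba$ has only one admissible ordering, and $L_\sigma=L$. So $ba$ is a single $\langle\tau,y\rangle$, which occurs in the expansion \eqref{e-expand} of no other product. Thus $ba$ occurs in no relation of degree two, and neither does $ab$. The relation $aba=0$ is therefore not a consequence of such relations.
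\end{proof}

\section{Concluding remark}

Theorem~\ref{thm-main} decides any linear identity among iterated constant term operators with binomial denominators. One expands both sides into words by Lemma~\ref{lem-trace} and reduces them to standard words by the two rules.

Two questions are not settled here. First, we have a basis of $\Xi(\E)$ but no presentation, and Theorem~\ref{thm-Elliott} shows that any presentation needs relations of degree greater than two. Second, for an arrangement that is not contained in a closed one, the products of the $\CT_{H,i}$ restricted to $R(\B)$ may span only a proper subspace of the space in Theorem~\ref{thm-main}(4). It would be interesting to compute the dimension of this subspace for the exceptional root systems.

\end{document}
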